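\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathsf B}
\newcommand{\PP}{\mathcal P}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Art}{\operatorname{Art}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ch}{\operatorname{ch}}
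\newcommand{\aff}[1]{\widetilde{#1}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Cohomology of the Artin groups of affine type D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20F36, 20J06; Secondary: 20F55, 55N25}

\begin{document}

\begin{abstract}
We determine the integral cohomology, and hence the integral homology, of the Artin group of type $\aff D_n$ in every degree and for every $n\ge4$.
The answer is an explicit direct sum of pieces of the cohomology of ordinary braid groups.
We also find the dimension of the cohomology with coefficients in any one-dimensional representation over any field, and the cohomology with coefficients in $\Q[q^{\pm1}]$.
The computations rest on cutting the alcove of type $\aff D_n$ into four alcoves of type $\aff C_n$, which turns the Salvetti complex into a two-sided bar complex.
The same method gives the integral cohomology in types $\aff B_n$ and $\aff C_n$.
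\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{intro}
The cohomology of the braid groups $\Br_n$ was determined in the 1970s by Arnold, Fuks, Cohen and Vainshtein~\cite{Arnold,Fuks,Cohen,Vainshtein}.
Goryunov~\cite{Goryunov} then expressed the integral cohomology of the Artin groups of finite types $B_n$ and $D_n$ in terms of the cohomology of braid groups.
For twisted coefficients, the standard choice is the module $\Q[q^{\pm1}]$ on which each generator acts by $-q$.
The resulting cohomology is known in all finite types; see~\cite{DPSS}.

Less is known in affine type.
Callegaro, Moroni and Salvetti computed the cohomology with rational and twisted rational coefficients in types $\aff A_n$ and $\aff B_n$~\cite{CMS1,CMS2}, and Paolini and Salvetti treated twisted rational coefficients in type $\aff C_n$~\cite{PSweighted}.
The remaining infinite family is $\aff D_n$.
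Here Akita and Liu~\cite{AkitaLiu} found the second integral homology group.
Paolini~\cite{Paolini} showed that the torsion in the twisted rational homology is square-free.
Paolini and Salvetti~\cite{PS} proved the $K(\pi,1)$ conjecture, so the cohomology of each individual group can be computed from a finite complex.
To our knowledge, no formula valid for all $n$ and all degrees has been given in type $\aff D_n$, with either integral or twisted coefficients.

In this paper we give such formulas.
Write $G_n$ for the Artin group of type $\aff D_n$, which has $n+1$ standard generators.
Let $U^i_m$ be the part of $H^i(\Br_m;\Z)$ that is new at $m$ strands, so that $H^i(\Br_m;\Z)\cong U^i_0\oplus\cdots\oplus U^i_m$.
Theorem~\ref{integral} says that
\[
H^i(G_n;\Z)\cong H^i(\Br_n;\Z)\oplus\bigoplus_{w=0}^n\bigl(U^{i-w}_{n-w}\bigr)^{f_w}\oplus\bigoplus_{w=3}^nH^{i-w}(\Br_{n-w};\Z/2)^{g_w},
\]
where $f_{2s}=s+3$, $g_{2s}=s-2$ and $f_{2s+1}=g_{2s+1}=s+1$.
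It follows that the cohomology has no elements of order $p^2$ for any prime $p$, and that $H^i(G_n;\Z)$ is independent of $n$ for $n>2i$.
Some values appear in Table~\ref{values}.
Theorem~\ref{twisted} and Corollary~\ref{laurent} give the twisted cohomology over every field and over $\Q[q^{\pm1}]$.

\begin{table}[ht]
\caption{The groups $H^i(G_n;\Z)$, with $\Z_m$ standing for $\Z/m$. In each case $H^0=H^1=\Z$ and $H^2=0$.}\label{values}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|ccccc}
$n$&$H^3$&$H^4$&$H^5$&$H^6$&$H^7$\\\hline
$4$&$\Z^4\oplus\Z_2^6$&$\Z^5$\\
$5$&$\Z_2^3$&$\Z^2\oplus\Z_2^3$&$\Z^3\oplus\Z_2^3$\\
$6$&$\Z_2^3$&$\Z_2^6$&$\Z^5\oplus\Z_2^7\oplus\Z_3^4$&$\Z^6\oplus\Z_2$\\
$7$&$\Z_2^3$&$\Z_2^3$&$\Z_2^6\oplus\Z_3$&$\Z^3\oplus\Z_2^8\oplus\Z_3$&$\Z^4\oplus\Z_2^4$
\end{tabular}
\end{table}

The Coxeter diagram of type $\aff D_n$ is a path with a fork at each end, and the forks are what make the Salvetti complex awkward.
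We remove them by cutting the alcove along the mirrors of the two symmetries that exchange the prongs of a fork.
A cell of the subdivided alcove is then a way of grouping $n$ points on an interval into clusters, with a sign attached to each unoccupied endpoint.
The clusters in the interior multiply in a $q$-analog $\A$ of the divided power algebra, and the cluster at either endpoint belongs to an $\A$-module $M$.
Thus the cohomology of all of the groups $G_n$ at once is $\Tor^\A(M,M)$.
The module $M$ is a direct sum of small modules, and the computation reduces to a short list of pairs.

All of our results are additive.
We do not determine cup products.
We also do not determine the cohomology with coefficients in $\Z[q^{\pm1}]$, although Theorem~\ref{bar} applies to those coefficients too.

\begin{remark}[Relationship to other work]
Several ingredients of our approach are classical.
\begin{itemize}
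\item
The description of braid group cohomology by a bar complex underlies the work of Fuks and Vainshtein~\cite{Fuks,Vainshtein}.
The $q$-divided power algebra, and its factorization at roots of unity, are used by Markaryan~\cite{Markaryan} and Callegaro~\cite{Callegaro}.
Ellenberg, Tran and Westerland~\cite{ETW} extend the method to quantum shuffle algebras, and Hoang~\cite{Hoang} brings in modules over those algebras to treat finite type $B_n$.
\item
A single fork is handled in~\cite{DPSS,Goryunov}.
The trivial summand of $M$ in \eqref{split} corresponds to the cochains that are antisymmetric in the two prongs.
\item
The two endpoints of our interval correspond to the two orbifold points in Allcock's braid pictures~\cite{Allcock} for type $\aff D_n$.
\end{itemize}
\end{remark}

\subsection*{Outline of the paper}
Section~\ref{back} collects what we need about Salvetti complexes, bar complexes and braid groups.
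Section~\ref{D sec} concerns type $\aff D_n$.
There we subdivide the alcove, identify the bar complex, and compute its homology, first over the integers and then with twisted coefficients.
In Section~\ref{BC sec}, we change the module at one or both endpoints to obtain the integral cohomology in types $\aff B_n$ and $\aff C_n$.

\section{Background}\label{back}
Throughout, $R$ is a commutative ring and $q$ is a unit of $R$.
We write $[k]={1+q+\cdots+q^{k-1}}$ and $[k]!=[1][2]\cdots[k]$, and we write $\qbinom{k}{j}$ for the Gaussian binomial coefficient.
Quotients of polynomials in $q$ are always formed in $\Z[q]$ and then evaluated in $R$.

\subsection{The Salvetti complex}\label{salvetti sec}
Let $(W,S)$ be a Coxeter system, with a total order on $S$, and let $\Art(W)$ be its Artin group.
Write $R_q$ for the $\Art(W)$-module $R$ on which every standard generator acts by $-q$.
Trivial coefficients are the case $q=-1$.
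In type $\aff D_n$ the standard generators are all conjugate, so every one-dimensional representation over a field has this form.

When $J\subseteq S$ generates a finite subgroup $W_J$, let $W_J(q)=\sum_{w\in W_J}q^{\ell(w)}$ be its Poincar\'e polynomial.
It is multiplicative over irreducible components.
In types $A_{k-1}$, $B_k$ and $D_k$, it equals respectively
\begin{equation}\label{poincare}
[k]!,\qquad B_k(q)=[k]!\prod_{i=1}^k(1+q^i),\qquad D_k(q)=[k]!\prod_{i=1}^{k-1}(1+q^i).
\end{equation}
We use these formulas for all $k\ge0$.
Thus $D_0$ and $D_1$ are trivial groups, $D_2=A_1\times A_1$ and $D_3=A_3$.

Let $C(W)$ be the cochain complex of free $R$-modules with a basis element $e_J$ in degree $|J|$ for each $J$ such that $W_J$ is finite, and with differential
\[
\delta e_J=\sum_s(-1)^{\#\{s'\in J:\,s'<s\}}\,\frac{W_{J\cup\{s\}}(q)}{W_J(q)}\,e_{J\cup\{s\}}.
\]
The sum is over those $s\notin J$ for which $W_{J\cup\{s\}}$ is finite.
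By~\cite{Salvetti,DS}, this complex computes the cohomology of the Salvetti complex with coefficients in $R_q$.
The Salvetti complex is a classifying space for $\Art(W)$ in finite type by~\cite{Deligne} and in affine type by~\cite{PS}.
Together, these results give the following theorem.

\begin{theorem}\label{salvetti}
If $W$ is of finite or affine type, then $H^i(\Art(W);R_q)\cong H^i(C(W))$ for all $i$.
\end{theorem}

Now let $W$ be irreducible and affine, acting on $\R^n$.
Its fundamental alcove $\Sigma$ is an $n$-simplex.
The faces of $\Sigma$ correspond to the proper subsets $J$ of $S$.
The open face for $J$ has dimension $n-|J|$, and each of its points has stabilizer $W_J$.

Let $\Sigma'$ be a triangulation of $\Sigma$ in which each face of $\Sigma$ is a subcomplex.
For an open simplex $\sigma$ of $\Sigma'$, write $W_\sigma$ for the common stabilizer of the points of~$\sigma$.
Orient the simplices, and define a chain complex $C(\Sigma')$ whose basis is the set of simplices of $\Sigma'$ and whose differential is
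\begin{equation}\label{cell diff}
\partial\sigma=\sum_{\sigma'}[\sigma:\sigma']\,\frac{W_{\sigma'}(q)}{W_\sigma(q)}\,\sigma'.
\end{equation}
Here $\sigma'$ runs over the facets of $\sigma$, and $[\sigma:\sigma']=\pm1$ is the incidence number.

\begin{lemma}\label{subdivide}
For any such $\Sigma'$, we have $H^i(\Art(W);R_q)\cong H_{n-i}(C(\Sigma'))$.
\end{lemma}
\begin{proof}
First take $\Sigma'=\Sigma$.
Label each vertex by the element of $S$ that does not fix it, and orient the faces using the order on $S$.
The incidence number for passing from $J$ to $J\cup\{s\}$ is then $(-1)^{\#\{s'\notin J:\,s'<s\}}$.
It differs from the sign in $\delta$ by a factor $\epsilon_s=(-1)^{\#\{s'\in S:\,s'<s\}}$ that depends only on $s$.
Rescaling $e_J$ by $\prod_{s\in J}\epsilon_s$ identifies $C(W)$ with $C(\Sigma)$, and Theorem~\ref{salvetti} applies.

For general $\Sigma'$, send each face $F$ of $\Sigma$ to the sum of the coherently oriented simplices of $\Sigma'$ that lie in $F$ and have the same dimension as $F$.
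A facet of one of these simplices that lies in the interior of $F$ has ratio $1$ in \eqref{cell diff}, and it occurs twice with opposite signs.
We therefore have a chain map $C(\Sigma)\to C(\Sigma')$.
Filter both complexes by the skeleta of $\Sigma$.
On the associated graded complexes all of the ratios are~$1$, and the map is the direct sum, over the faces $F$, of the usual subdivision maps for the pairs $(F,\partial F)$.
Each of those is a quasi-isomorphism, so our chain map is one as well.
\end{proof}

\subsection{Bar complexes}\label{bar sec}
Our algebras and modules are free over $R$ and carry a nonnegative grading, called \newword{weight}.
The algebras are commutative, with weight-zero part $R$.
We write $\overline{\A}$ for the positive-weight part of an algebra $\A$, and we regard $R$ as the module $\A/\overline\A$.
The notation $P\{k\}$ means the module $P$ with all weights raised by $k$.

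Given $\A$-modules $P$ and $P'$, the \newword{bar complex} $\B(P,\A,P')$ has $P\otimes\overline\A^{\otimes r}\otimes P'$ in homological degree $r$.
Its differential sends $b_0|b_1|\cdots|b_{r+1}$ to
\[
\sum_{i=0}^r(-1)^i\,b_0|\cdots|b_ib_{i+1}|\cdots|b_{r+1}.
\]
The complex $\B(\A,\A,P')$ is a free resolution of $P'$, so the homology of $\B(P,\A,P')$ is $\Tor^\A(P,P')$.

The differential preserves weight.
An element of weight $w$ and homological degree $r$ has \newword{codegree} $w-r$.
If $C$ is a complex graded by weight, then $C_{(w)}$ denotes its weight-$w$ part, viewed as a cochain complex graded by codegree.
Weights and codegrees add in tensor products.
Replacing $P$ by $P\{k\}$ raises both the weights and the codegrees in $\B(P,\A,P')$ by $k$.

\begin{lemma}\label{kunneth}
Suppose $\A=\A'\otimes\A''$, and suppose $\overline{\A''}$ annihilates $P$ and $P'$.
Then there is a weight-preserving homotopy equivalence
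\[
\B(P,\A,P')\simeq\B(P,\A',P')\otimes\B(R,\A'',R).
\]
\end{lemma}
\begin{proof}
The complexes $\B(\A,\A,P')$ and $\B(\A',\A',P')\otimes\B(\A'',\A'',R)$ are free resolutions of $P'$ over $\A$, so they are homotopy equivalent.
Now apply $P\otimes_\A-$.
\end{proof}

\subsection{Braid groups}\label{braid sec}
From now on, $\A$ is the \newword{$q$-divided power algebra}.
It has a basis $1=a_0,a_1,a_2,\ldots$, with $a_j$ of weight $j$, and its product is
\[
a_ja_k=\frac{[j+k]!}{[j]!\,[k]!}\,a_{j+k}.
\]
We abbreviate $a_1$ to $a$.

Sets of simple reflections in type $A_{m-1}$ correspond to compositions $(j_1,\ldots,j_r)$ of $m$.
The set for such a composition has $m-r$ elements and Poincar\'e polynomial $[j_1]!\cdots[j_r]!$.
After adjusting signs as in the proof of Lemma~\ref{subdivide}, Theorem~\ref{salvetti} becomes
\begin{equation}\label{braid bar}
H^i(\Br_m;R_q)\cong H^i\bigl(\B(R,\A,R)_{(m)}\bigr).
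\end{equation}
This also holds for $m=0$, with $\Br_0$ the trivial group.

Suppose either that $R$ is a field in which $q$ has finite order $d\ge2$, or that $R=\Z$, $q=-1$ and $d=2$.
The $q$-Lucas theorem says that $\qbinom{jd+k}{j'd+k'}=\binom{j}{j'}\qbinom{k}{k'}$ for $0\le k,k'<d$.
Since $[1],\ldots,[d-1]$ are units, it follows that
\begin{equation}\label{factor}
\A\cong\Lambda\otimes\Gamma.
\end{equation}
Here $\Lambda=R[a]/(a^d)$ is the span of $a_0,\ldots,a_{d-1}$, and $\Gamma$ is the span of $a_0,a_d,a_{2d},\ldots$, which is an ordinary divided power algebra.

For the rest of this section, take $R=\Z$ and $q=-1$, and set $T=\B(\Z,\Gamma,\Z)$.
The complex $\B(\Z,\Lambda,\Z)$ has zero differential, and it has one basis element $1|a|\cdots|a|1$ in each weight, always of codegree $0$.
Lemma~\ref{kunneth} thus gives
\begin{equation}\label{braid split}
\B(\Z,\A,\Z)_{(m)}\simeq T_{(0)}\oplus T_{(1)}\oplus\cdots\oplus T_{(m)}.
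\end{equation}
We define $U^i_m=H^i(T_{(m)})$.
By \eqref{braid bar} and \eqref{braid split}, for $m\ge1$ this is the finitely generated abelian group, unique up to isomorphism, that satisfies
\[
H^i(\Br_m;\Z)\cong H^i(\Br_{m-1};\Z)\oplus U^i_m.
\]
Every positive weight in $\Gamma$ is even.
Hence $T_{(m)}$ is zero for odd $m$, and it lies in codegrees at least $m/2$ for even $m$.

The groups $U^i_m$ are known in all cases~\cite{Cohen,Vainshtein}.
They are finite for $m>2$~\cite{Arnold}, and they have no elements of order $p^2$ for any prime $p$~\cite{Cohen,Vainshtein}.
The nonzero ones with $m\le7$ are
\[
U^0_0=U^1_2=\Z,\qquad U^3_4=U^4_6=\Z/2,\qquad U^5_6=\Z/3.
\]

\section{Affine type D}\label{D sec}
In this section, $n\ge4$ and $G_n$ is the Artin group of type $\aff D_n$.

\subsection{Cutting the alcove}\label{cut sec}
The \newword{fork module} $M$ is the free $R$-module with basis $m_0^+,m_0^-,m_1,m_2,\ldots$, where the subscript is the weight.
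For $j\ge1$, we let $a_j$ act by
\[
m_ka_j=\frac{D_{k+j}(q)}{D_k(q)\,[j]!}\,m_{k+j},
\]
where $m_0$ stands for either of $m_0^\pm$.
The ratios telescope, so this makes $M$ an $\A$-module.
By \eqref{poincare}, for $j,k\ge1$ we have
\begin{equation}\label{action}
m_0^\pm a_j=\prod_{i=1}^{j-1}(1+q^i)\,m_j,\qquad
m_ka_j=\qbinom{k+j}{k}\prod_{i=k}^{k+j-1}(1+q^i)\,m_{k+j}.
\end{equation}
The element $m_0^+-m_0^-$ is annihilated by $\overline\A$.
Writing $M^+$ for the span of $m_0^+,m_1,m_2,\ldots$, we obtain a decomposition of $\A$-modules
\begin{equation}\label{split}
M\cong R\oplus M^+.
\end{equation}

\begin{theorem}\label{bar}
For all $R$, $q$ and $i$, we have $H^i(G_n;R_q)\cong H^i\bigl(\B(M,\A,M)_{(n)}\bigr)$.
\end{theorem}
\begin{proof}
The Coxeter group of type $\aff D_n$ is generated by the reflections of $\R^n$ in the hyperplanes $x_i\pm x_j=h$ with $i\ne j$ and $h\in\Z$.
Its fundamental alcove is
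\[
\Sigma=\bigl\{x\in\R^n:|x_1|\le x_2\le\cdots\le x_{n-1}\le\tfrac12-|x_n-\tfrac12|\bigr\}.
\]
Set $y_1=|x_1|$ and $y_n=\frac12-|x_n-\frac12|$, and set $y_i=x_i$ for $1<i<n$.
The hyperplanes $x_1=0$ and $x_n=\frac12$ cut $\Sigma$ into four simplices.
The map $x\mapsto y$ carries each of them isometrically onto the simplex $0\le y_1\le\cdots\le y_n\le\frac12$.
Let $\Sigma'$ be the resulting triangulation.

Given $x\in\Sigma$, let $k$ be the number of indices $i$ with $y_i=0$, and let $l$ be the number with $y_i=\frac12$.
Let $v_1<\cdots<v_r$ be the other values taken by the $y_i$, and let $j_1,\ldots,j_r$ be their multiplicities.
The open simplex $\sigma$ of $\Sigma'$ that contains $x$ is determined by $(k;j_1,\ldots,j_r;l)$, together with the sign of $x_1$ if $k=0$ and the sign of $x_n-\frac12$ if $l=0$.
Every choice of these data with $k+j_1+\cdots+j_r+l=n$ occurs, and $\sigma$ has dimension $r$.
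We match $\sigma$ with the basis element
\[
m_k|a_{j_1}|\cdots|a_{j_r}|m_l
\]
of $\B(M,\A,M)_{(n)}$, using the signs to choose between $m_0^+$ and $m_0^-$.
This is a bijection, and it takes dimension $r$ to codegree $n-r$.

Each $x_i$ is congruent to $\pm y_i$ modulo $\Z$.
Thus at least one of $x_i+x_j$ and $x_i-x_j$ is an integer exactly when $y_i=y_j$, and both are integers exactly when this common value is $0$ or $\frac12$.
The stabilizer of $x$ is generated by the reflections that fix $x$, so it has type $D_k\times A_{j_1-1}\times\cdots\times A_{j_r-1}\times D_l$.
Therefore
\[
W_\sigma(q)=D_k(q)\,[j_1]!\cdots[j_r]!\,D_l(q).
\]

Put $v_0=0$ and $v_{r+1}=\frac12$.
The facets of $\sigma$ are given by $v_i=v_{i+1}$ for $i=0,\ldots,r$.
We orient all simplices so that the $i$th facet has incidence number $(-1)^i$.
Passing to that facet merges two adjacent clusters, and it forgets the sign at an endpoint precisely when that endpoint becomes occupied.
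The corresponding ratio in \eqref{cell diff} is the structure constant of the product $m_ka_{j_1}$, $a_{j_i}a_{j_{i+1}}$ or $a_{j_r}m_l$.
So \eqref{cell diff} is the bar differential, and the theorem follows from Lemma~\ref{subdivide}.
\end{proof}

\subsection{Integer coefficients}\label{int sec}
In this section, $R=\Z$ and $q=-1$, so that $\Lambda=\Z[a]/(a^2)$.
Define multiplicities by
\[
f_{2s}=s+3,\qquad f_{2s+1}=s+1,\qquad g_{2s}=s-2,\qquad g_{2s+1}=s+1.
\]
The numbers $g_w$ are used only for $w\ge3$.
Our main result is the following.

\begin{theorem}\label{integral}
For all $n\ge4$ and all $i$,
\[
H^i(G_n;\Z)\cong H^i(\Br_n;\Z)\oplus\bigoplus_{w=0}^n\bigl(U^{i-w}_{n-w}\bigr)^{f_w}\oplus\bigoplus_{w=3}^nH^{i-w}(\Br_{n-w};\Z/2)^{g_w}.
\]
\end{theorem}

We prepare for the proof by decomposing $M$ and computing with its summands.
Let $N$ be the $\Lambda$-module with basis $b,b'$, of weights $0$ and $1$, such that $ba=2b'$ and $b'a=0$.

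\begin{lemma}\label{M integral}
The ideal $\overline\Gamma$ annihilates $M$, and as a $\Lambda$-module,
\[
M\cong\Z\oplus\Lambda\oplus\bigoplus_{s\ge1}N\{2s\}.
\]
\end{lemma}
\begin{proof}
If $j\ge2$, then each product in \eqref{action} has a factor $1+q^i$ with $i$ odd, so $a_j$ annihilates $M$.
For $j=1$, we have $m_0^+a=m_1$ and $m_ka=[k+1](1+q^k)m_{k+1}$ for $k\ge1$.
The latter is $0$ for odd $k$ and is $2m_{k+1}$ for even $k$.
Thus $m_0^+$ and $m_1$ span a copy of $\Lambda$, while $m_{2s}$ and $m_{2s+1}$ span a copy of $N\{2s\}$.
The summand $\Z$ comes from \eqref{split}.
\end{proof}

\begin{lemma}\label{pairs}
The nonzero parts of the following $\Tor$ groups are as listed.
\begin{enumerate}[\quad\rm\bf1.]
\item\label{ZZ}
$\Tor^\Lambda(\Z,\Z)$ has a copy of $\Z$ in codegree $0$ for each weight $w\ge0$.
\item\label{free}
$\Tor^\Lambda(\Lambda,P)$ is $P$, with codegree equal to weight.
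\item\label{NZ}
$\Tor^\Lambda(N,\Z)$ has a copy of $\Z$ in weight and codegree $0$, and a copy of $\Z/2$ in codegree $1$ for each weight $w\ge1$.
\item\label{NN}
$\Tor^\Lambda(N,N)$ has a copy of $\Z$ in weight and codegree $0$, and a copy of $\Z$ in weight and codegree $1$.
It also has a copy of $\Z/2$ in codegree $1$ for each weight $w\ge1$, and a copy of $\Z/2$ in codegree $2$ for each weight $w\ge2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion~\ref{ZZ} was noted in Section~\ref{braid sec}, and Assertion~\ref{free} holds because $\Lambda$ is free.
For the others, write $(p,p')_r$ for the element $p|a|\cdots|a|p'$ with $r$ copies of~$a$.
Its codegree is the sum of the weights of $p$ and $p'$.
Since $a^2=0$, the differential sends it to $(pa,p')_{r-1}+(-1)^r(p,ap')_{r-1}$ for $r\ge1$.

The complex $\B(N,\Lambda,\Z)$ is $\Z$ in weight $0$.
In weight $w\ge1$ it has basis $(b,1)_w$ and $(b',1)_{w-1}$, and the differential sends the first element to twice the second.
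This proves Assertion~\ref{NZ}.

The complex $\B(N,\Lambda,N)$ is also $\Z$ in weight $0$.
In weight $1$ it is a map $\Z\to\Z^2$, from codegree $0$ to codegree $1$, whose image is spanned by $(2,-2)$.
In weight $w\ge2$, put $\epsilon=(-1)^w$.
The complex is then
\[
\Z\xrightarrow{\;2\binom{1}{\epsilon}\;}\Z^2\xrightarrow{\;2(-\epsilon\ \ 1)\;}\Z
\]
in codegrees $0$, $1$ and $2$.
This is an exact complex with its differentials doubled, so its cohomology is $\Z/2$ in each of codegrees $1$ and $2$.
This proves Assertion~\ref{NN}.
\end{proof}

\begin{proposition}\label{tor MM}
The group $\Tor^\Lambda(M,M)$ is the direct sum of the following.
\begin{itemize}
\item For each $w\ge0$, one copy of $\Z$ in weight $w$ and codegree $0$.
\item For each $w\ge0$, $f_w$ copies of $\Z$ in weight $w$ and codegree $w$.
\item For each $w\ge3$ and $w'\ge w$, $g_w$ copies of $\Z/2$ in weight $w'$ and codegree $w$.
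\end{itemize}
\end{proposition}
\begin{proof}
We apply Lemma~\ref{pairs} to each ordered pair of summands in Lemma~\ref{M integral}.
The pair $(\Z,\Z)$ gives the first item.
Every other copy of $\Z$ has codegree equal to its weight.
The copies of $\Z/2$ come in families, each of which has a fixed codegree $w$ and one member in every weight $w'\ge w$.
It remains to count.

The pairs that involve $\Lambda$ contribute $M\oplus(M/\Lambda)$.
This has rank $3$ in weight $0$, rank $1$ in weight $1$, and rank $2$ in every higher weight.

For $s\ge1$, the pairs $(N\{2s\},\Z)$ and $(\Z,N\{2s\})$ together contribute $\Z^2$ in weight $2s$ and two families in codegree $2s+1$.

For $s\ge1$, there are $s-1$ pairs $(N\{2s'\},N\{2s''\})$ with $s'+s''=s$.
Each contributes $\Z$ in weights $2s$ and $2s+1$, one family in codegree $2s+1$, and one family in codegree $2s+2$.

For $s\ge1$, the total rank is thus $2+2+(s-1)=f_{2s}$ in weight $2s$, and it is $2+(s-1)=f_{2s+1}$ in weight $2s+1$.
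The ranks in weights $0$ and $1$ are $3=f_0$ and $1=f_1$.
For $s\ge1$, the number of families is $2+(s-1)=g_{2s+1}$ in codegree $2s+1$, and it is $s-1=g_{2s+2}$ in codegree $2s+2$.
There are no families in lower codegrees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{integral}]
By Theorem~\ref{bar} and Lemmas~\ref{kunneth} and~\ref{M integral}, the cohomology of $G_n$ is that of $\bigl(\B(M,\Lambda,M)\otimes T\bigr)_{(n)}$.
In each weight, $\B(M,\Lambda,M)$ is a bounded complex of finitely generated free abelian groups, so it is determined up to homotopy equivalence by its homology.
We may therefore replace it by a direct sum of small complexes, with one term $\Z$ for each copy of $\Z$ in Proposition~\ref{tor MM} and one complex $\Z\xrightarrow{2}\Z$ for each copy of $\Z/2$.

Now tensor with $T$ and take the part of weight $n$.
The first item of Proposition~\ref{tor MM} gives $T_{(0)}\oplus\cdots\oplus T_{(n)}$, whose cohomology is $H^*(\Br_n;\Z)$ by \eqref{braid bar} and \eqref{braid split}.
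A copy of $\Z$ in weight and codegree $w$ contributes $U^{i-w}_{n-w}$ to degree $i$.
A family of copies of $\Z/2$ in codegree $w$ contributes
\[
\bigoplus_{w'=w}^nH^{i-w}\bigl(T_{(n-w')}\otimes\Z/2\bigr),
\]
and this is $H^{i-w}(\Br_{n-w};\Z/2)$ by \eqref{braid bar} and \eqref{braid split} again.
\end{proof}

The homology follows by the universal coefficient theorem.
The group $H_i(G_n;\Z)$ has the same rank as $H^i(G_n;\Z)$ and the same torsion subgroup as $H^{i+1}(G_n;\Z)$.

\begin{corollary}\label{consequences}
Let $n\ge4$.
\begin{enumerate}[\quad\rm\bf1.]
\item\label{betti}
The rational Poincar\'e polynomial of $G_n$ is $1+z+f_{n-2}z^{n-1}+f_nz^n$.
\item\label{psquare}
For every prime $p$, the group $H^*(G_n;\Z)$ has no element of order $p^2$.
\item\label{stable}
If $n>2i$, then
\[
H^i(G_n;\Z)\cong H^i(\Br_\infty;\Z)\oplus\bigoplus_{w=3}^iH^{i-w}(\Br_\infty;\Z/2)^{g_w},
\]
where $H^*(\Br_\infty;-)$ is the stable cohomology of the braid groups.
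\end{enumerate}
\end{corollary}
\begin{proof}
Assertions~\ref{betti} and~\ref{psquare} follow from Theorem~\ref{integral} and the facts about $U^i_m$ quoted in Section~\ref{braid sec}.
For Assertion~\ref{stable}, recall that $T_{(m)}$ vanishes in codegrees less than $m/2$.
A nonzero term $U^{i-w}_{n-w}$ would need $2i\ge n+w$, so there are none.
By \eqref{braid split}, the cohomology of $\Br_m$ in degree $j$ is stable for $m\ge2j$, and this applies to every remaining term.
\end{proof}

\begin{example}
Take $n=4$ and $i=3$.
The nonzero terms of Theorem~\ref{integral} are $H^3(\Br_4;\Z)=\Z/2$, $(U^3_4)^3=(\Z/2)^3$, $(U^1_2)^4=\Z^4$ and $H^0(\Br_1;\Z/2)^2=(\Z/2)^2$.
For $n\ge5$, the two middle terms have no counterpart in degree $3$.
Hence $H_2(G_4;\Z)\cong(\Z/2)^6$ and $H_2(G_n;\Z)\cong(\Z/2)^3$ for $n\ge5$, in agreement with~\cite{AkitaLiu}.
The other entries of Table~\ref{values} are found in the same way.
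\end{example}

\subsection{Twisted coefficients}\label{twist sec}
In this section, $R$ is a field $\kk$.
For $\A$-modules $P$ and $P'$, let $\tau(P,P')$ be the power series in which the coefficient of $u^wt^r$ is the dimension of the weight-$w$ part of $\Tor^\A_r(P,P')$.
This pairing is symmetric, and it is additive over direct sums.
Set $\PP=\tau(M,M)$.
By Theorem~\ref{bar},
\begin{equation}\label{extract}
\dim H^i(G_n;\kk_q)\text{ is the coefficient of }u^nt^{n-i}\text{ in }\PP.
\end{equation}

When $q$ has finite order $d\ge2$, we use the following notation.
Let $[k]_u={1+u+\cdots+u^{k-1}}$, with $[0]_u=0$.
For $0\le k\le l\le d$, put $\lambda=\max(0,k+l-d)$ and
\[
\beta_{k,l}=\beta_{l,k}=[\lambda]_u+[k-\lambda]_u\,\frac{u^\lambda+tu^l}{1-t^2u^d}.
\]
Let $\Theta=1+tu^d$ if $\kk$ has characteristic $0$.
If $\kk$ has characteristic $p>0$, let
\[
\Theta=\prod_{j\ge0}\frac{1+tu^{dp^j}}{1-t^2u^{dp^{j+1}}}.
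\]
Finally, let $\eta=1/(1-u^d)$.

\begin{theorem}\label{twisted}
Let $\kk$ be a field and let $q\in\kk$ be nonzero.
\begin{enumerate}[\quad\rm\bf1.]
\item\label{generic}
If no positive power of $q$ equals $-1$, then $H^i(G_n;\kk_q)\cong H^i(\Br_n;\kk_q)$ for $i<n$, and $H^n(G_n;\kk_q)\cong\kk$.
\item\label{even}
If $q$ has even order $d=2e$, then
\begin{align*}
\PP=\Theta\Bigl(\beta_{1,1}&+2\eta\bigl(\beta_{1,e+1}+u^{e+1}\beta_{1,e-1}\bigr)\\
&+\eta^2\bigl(\beta_{e+1,e+1}+2u^{e+1}\beta_{e-1,e+1}+u^{2e+2}\beta_{e-1,e-1}\bigr)\Bigr).
\end{align*}
\item\label{char two}
If $\kk$ has characteristic $2$ and $q$ has finite order $d\ge3$, then
\begin{align*}
\PP=\Theta\Bigl(&(1-tu^d)\Bigl(2+\frac{1+u^{d+1}}{1-u}+tu^{d+1}[d-1]_u\Bigr)\\
&+\alpha^2\beta_{1,1}+2\alpha\gamma\beta_{1,d-1}+\gamma^2\beta_{d-1,d-1}\Bigr),
\end{align*}
where $\alpha=1+u^{2d}\eta$ and $\gamma=u^{d+1}(\eta+t)$.
\end{enumerate}
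\end{theorem}

The only case not listed is $q=1$ in characteristic $2$.
There the coefficients are trivial, and Theorem~\ref{integral} applies.

For $0\le k\le d$, let $V_k=\kk[a]/(a^k)$.
Using \eqref{factor}, we make $V_k$ an $\A$-module annihilated by $\overline\Gamma$.
Thus $V_0=0$ and $V_1=\kk$.

\begin{lemma}\label{strings}
For $0\le k,l\le d$, we have $\tau(V_k,V_l)=\Theta\,\beta_{k,l}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{kunneth}, it is enough to show that $\beta_{k,l}$ is the series of $\Tor^\Lambda(V_k,V_l)$ and that $\Theta$ is the series of $\Tor^\Gamma(\kk,\kk)$.

Suppose $k\le l$.
The module $V_l$ has a periodic free resolution over $\Lambda$ whose maps are alternately $a^l$ and $a^{d-l}$.
The generator in degree $2j$ has weight $jd$, and the generator in degree $2j+1$ has weight $jd+l$.
On $V_k$, the map $a^l$ is zero and the map $a^{d-l}$ has rank $\lambda$.
The kernel of $a^{d-l}$ on $V_k$ has series $u^\lambda[k-\lambda]_u$, and its cokernel has series $[k-\lambda]_u$.
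So $\Tor_0$ has series $[k]_u=[\lambda]_u+u^\lambda[k-\lambda]_u$.
The groups $\Tor_{2j}$ with $j>0$ are shifts of the kernel, and the groups $\Tor_{2j+1}$ are shifts of the cokernel.
The sum of these series is $\beta_{k,l}$.

In characteristic $0$, the algebra $\Gamma$ is a polynomial ring on $a_d$, which gives the series $1+tu^d$.
In characteristic $p$, it is the tensor product over $j\ge0$ of the algebras $\kk[a_{dp^j}]/(a_{dp^j}^p)$.
The periodic resolution of $\kk$ over the $j$th factor gives the $j$th factor of $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twisted}]
In the situation of Assertion~\ref{generic}, \eqref{action} shows that $m_0^+a_j$ is a nonzero multiple of $m_j$ for every $j\ge1$.
Thus $M^+\cong\A$, and \eqref{split} gives
\[
\Tor^\A(M,M)\cong\Tor^\A(\kk,\kk)\oplus\kk^2\oplus\A.
\]
The summand $\kk^2$ has weight $0$.
In weight $n$, the summand $\A$ is one-dimensional and has codegree $n$.
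Now apply \eqref{braid bar}, noting that $\B(\kk,\A,\kk)_{(n)}$ vanishes in codegree $n$.

In the situation of Assertion~\ref{even}, we have $1+q^i=0$ exactly when $i\equiv e$ modulo~$d$.
For $j\ge d$, each product in \eqref{action} has such a factor, so $\overline\Gamma$ annihilates $M$.
Also $m_0^+a=m_1$, and for $k\ge1$ the element $m_ka=[k+1](1+q^k)m_{k+1}$ vanishes exactly when $k\equiv e$ or $k\equiv-1$ modulo $d$.
Therefore
\[
M\cong V_1\oplus\bigoplus_{j\ge0}\bigl(V_{e+1}\{jd\}\oplus V_{e-1}\{jd+e+1\}\bigr).
\]
Expanding $\tau(M,M)$ and using Lemma~\ref{strings} gives the formula.

In the situation of Assertion~\ref{char two}, we have $1+q^i=0$ exactly when $d$ divides $i$.
By \eqref{action}, the element $m_0^+a_j$ is nonzero for $j\le d$ and is zero for $j>d$.
For $k\ge1$, the element $m_ka_j$ is zero whenever $j\ge d$, and $m_ka$ is zero exactly when $k\equiv0$ or $k\equiv-1$ modulo $d$.
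The elements $m_0^+,m_1,\ldots,m_d$ thus span a cyclic submodule $Q$, and $M=Q\oplus M'$ with
\[
M'\cong V_1\oplus\bigoplus_{j\ge1}\bigl(V_{d-1}\{jd+1\}\oplus V_1\{jd+d\}\bigr).
\]

Write $y=a_d$ and $\E=\kk[a,y]/(a^d,y^2)$.
Then $\A=\E\otimes\Gamma'$, where $\Gamma'$ is generated by $a_{2d},a_{4d},a_{8d},\ldots$.
The ideal $\overline{\Gamma'}$ annihilates $M$, and $\Tor^{\Gamma'}(\kk,\kk)$ has series $\Theta'=(1-tu^d)\Theta$.
We have $Q\cong\E/(ay)$, and the ideal $(ay)$ is isomorphic to $V_{d-1}\{d+1\}$.

Let $P$ be any $\A$-module annihilated by $ay$ and by $\overline{\Gamma'}$, and write $\ch P$ for its Hilbert series in $u$.
The natural map $(ay)\otimes_\E P\to P$ is zero.
The long exact sequence for $0\to(ay)\to\E\to Q\to0$ therefore gives $\Tor^\E_0(Q,P)\cong P$ and $\Tor^\E_{r+1}(Q,P)\cong\Tor^\E_r((ay),P)$ for $r\ge0$.
By Lemma~\ref{kunneth},
\[
\tau(Q,P)=\Theta'\ch P+tu^{d+1}\tau(V_{d-1},P).
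\]
We apply this identity with $P$ equal to $Q$, $M'$ and $V_{d-1}$, and we use Lemma~\ref{strings} for the remaining terms of $\tau(Q,Q)+2\tau(Q,M')+\tau(M',M')$.
The result is
\begin{align*}
\PP={}&\Theta'\bigl(\ch Q+2\ch M'+tu^{d+1}[d-1]_u\bigr)\\
&+\Theta\bigl(\alpha^2\beta_{1,1}+2\alpha\gamma\beta_{1,d-1}+\gamma^2\beta_{d-1,d-1}\bigr).
\end{align*}
Since $\ch Q=[d+1]_u$ and $\ch M'=1+u^{d+1}/(1-u)$, this is the stated formula.
\end{proof}

Now let $L=\Q[q^{\pm1}]$, with $q$ an indeterminate, and let $\Phi_d$ be the $d$th cyclotomic polynomial.
Paolini~\cite{Paolini} proved that in every finite or affine type, the homology of the Salvetti complex with coefficients in $L_q$ has no summand $L/(\Phi_d^k)$ with $k\ge2$.
The same is true in cohomology, because a matrix and its transpose have the same elementary divisors.
Theorem~\ref{twisted} supplies the multiplicities of the summands that do occur.

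For even $d$, let $\PP_d$ be the series in Theorem~\ref{twisted}.\ref{even}, with $\Theta=1+tu^d$.
For odd $d\ge3$, let
\[
\PP_d=\frac1{1-u}+2+\frac{(1+tu)(1+tu^d)}{1-t^2u^d}.
\]

\begin{corollary}\label{laurent}
The module $H^i(G_n;L_q)$ has rank $1$ if $i=n$ and rank $0$ otherwise.
Its torsion submodule is a direct sum of modules $L/(\Phi_d)$ with $d\ge2$.
The multiplicity of $L/(\Phi_d)$ is the coefficient of $u^nt^{n-i}$ in
\[
\frac1{1+t}\Bigl(\PP_d-\frac1{1-u}\Bigr).
\]
\end{corollary}
\begin{proof}
We specialize $q$ to a nonzero complex number.
If this number is $1$ or is not a root of unity, then $\A$ is a polynomial ring on $a$, so $H^*(\Br_n;\C_q)=0$ by \eqref{braid bar}.
By Theorem~\ref{twisted}.\ref{generic}, the cohomology $H^*(G_n;\C_q)$ is then one-dimensional and lies in degree $n$.
Since $L$ is a principal ideal domain, this determines the ranks.
It also shows that the only primes occurring in the torsion are the $\Phi_d$ with $d\ge2$.
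Paolini's theorem excludes their higher powers.

Next, specialize $q$ to a primitive $d$th root of unity.
Then $\PP=\PP_d$.
For odd~$d$, this follows from the proof of Theorem~\ref{twisted}.\ref{generic} and Lemma~\ref{strings}.
By the universal coefficient theorem, each summand $L/(\Phi_d)$ in degree $i$ contributes one dimension to each of degrees $i$ and $i-1$, and the free summand contributes one dimension to degree $n$.
In the notation of \eqref{extract}, these contributions are $u^nt^{n-i}(1+t)$ and $u^n$.
\end{proof}

\begin{example}
Take $n=4$.
The coefficient of $u^4$ in $\PP_d$ is $5+4t+t^3+t^4$ for $d=2$, is $1+t^2+t^3$ for $d=3$, is $4+6t+3t^2$ for $d=4$, and is $4+3t$ for $d=6$.
For all other $d$ it is $1$.
Writing $\{d\}$ for $L/(\Phi_d)$, we find that the cohomology of $G_4$ with coefficients in $L_q$ is
\[
H^0=0,\quad H^1=\{2\},\quad H^2=\{3\},\quad H^3=\{4\}^3,\quad H^4=L\oplus\{2\}^4\oplus\{4\}^3\oplus\{6\}^3.
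\]
\end{example}

\section{Affine types B and C}\label{BC sec}
The diagrams of types $\aff B_n$ and $\aff C_n$ are obtained by replacing one or both forks by an edge labeled $4$.
In the bar complex, this amounts to replacing one or both copies of $M$ by another module.

\begin{theorem}\label{BC}
For $n\ge2$,
\[
H^i(\Art(\aff C_n);\Z)\cong\bigoplus_{w=0}^nH^{i-w}(\Br_{n-w};\Z)^{w+1}.
\]
For $n\ge3$,
\begin{align*}
H^i(\Art(\aff B_n);\Z)\cong{}&\bigoplus_{w=0}^n\Bigl(H^{i-w}(\Br_{n-w};\Z)\oplus\bigl(U^{i-w}_{n-w}\bigr)^{\lfloor w/2\rfloor+1}\Bigr)\\
&\oplus\bigoplus_{w=3}^nH^{i-w}(\Br_{n-w};\Z/2)^{\lfloor(w-1)/2\rfloor}.
\end{align*}
\end{theorem}
\begin{proof}
Let $M^B$ have a basis $m_0,m_1,m_2,\ldots$, with
\[
m_ka_j=\frac{B_{k+j}(q)}{B_k(q)\,[j]!}\,m_{k+j}=\qbinom{k+j}{k}\prod_{i=k+1}^{k+j}(1+q^i)\,m_{k+j}.
\]
Adding the hyperplanes $x_i\in\frac12+\Z$ to the arrangement in the proof of Theorem~\ref{bar} gives type $\aff B_n$, with alcove $|x_1|\le x_2\le\cdots\le x_n\le\frac12$.
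Adding the hyperplanes $x_i\in\Z$ as well gives type $\aff C_n$, with alcove $0\le x_1\le\cdots\le x_n\le\frac12$.
At an endpoint where hyperplanes have been added, there is no sign to record, and a cluster of $k$ points contributes a factor of type $B_k$ to the stabilizer.
The proof of Theorem~\ref{bar} is otherwise unchanged.
It shows that the cohomology is computed by $\B(M,\A,M^B)_{(n)}$ in type $\aff B_n$ and by $\B(M^B,\A,M^B)_{(n)}$ in type $\aff C_n$.

Set $q=-1$.
If $j\ge2$, or if $j=1$ and $k$ is even, then the product above has a factor $1+q^i$ with $i$ odd.
If $j=1$ and $k$ is odd, then the Gaussian binomial coefficient is $[k+1]=0$.
Thus $M^B\cong\bigoplus_{k\ge0}\Z\{k\}$, and the formula in type $\aff C_n$ follows from \eqref{braid bar}.

For type $\aff B_n$, Lemmas~\ref{M integral} and~\ref{pairs} show that $\Tor^\Lambda(M,\Z)$ consists of the following.
There is a copy of $\Z$ in codegree $0$ for each weight, and there is a copy of $\Z$ in weight and codegree $w$ for each even $w\ge0$.
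There is also one family of copies of $\Z/2$ in codegree $w$ for each odd $w\ge3$.
We sum over the shifts by $k\ge0$ and tensor with $T$, as in the proof of Theorem~\ref{integral}.
The stated multiplicities are the number of even integers in $\{0,\ldots,w\}$ and the number of odd integers in $\{3,\ldots,w\}$.
\end{proof}

\end{document}
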